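\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Automorphism groups of maximal rank]
{A short proof of Zhang's theorem on automorphism groups of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.-Q. Zhang proved that a mildly singular projective variety of dimension $n \ge 3$,
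with an action of $\Z^{n-1}$ of positive entropy, is a finite quotient of an abelian variety
as soon as certain periodic subvarieties are absent.
We give a short proof, under weaker hypotheses.
The minimal model program and the case analysis by Kodaira dimension are replaced by one
observation: on a smooth model, a periodic prime divisor has big conormal bundle.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex and irreducible.
A projective variety of dimension $n$ carries at most $n-1$ independent commuting automorphisms
of positive entropy. This bound is attained by some abelian varieties and their finite quotients.
Zhang \cite{Z13} recognized these among all extremal varieties by their periodic subvarieties.
The purpose of this note is to prove his theorem more simply.

For a normal projective variety $X$, let $N^1(X)$ be the space of $\R$-Cartier divisors modulo
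numerical equivalence $\equiv$. An automorphism $g$ has \emph{positive entropy} if the spectral
radius of $g^*$ on $N^1(X)$ exceeds $1$.\footnote{In \cite{Z13} the spectral radius is taken on
$H^*(X,\C)$. Nothing is lost by using $N^1(X)$. If the radius on $N^1(X)$ is $1$, then it is $1$ on
the cohomology of every projective manifold with an equivariant generically finite morphism onto a
subvariety of $X$ (see \cite[Lemma 2.2]{HTZ}, \cite[Corollary 2.2]{DS}).
It is then $1$ on $H^*(X,\C)$, by the Mayer--Vietoris sequences of equivariant resolutions and
induction on the dimension.}
A group of automorphisms has positive entropy if all its elements other than the identity do.
As in \cite{Z13}, we start from the theorem of Dinh and Sibony \cite[Theorems 4.3 and 4.7]{DS}.
The version for singular varieties is \cite[Lemma 3.4]{Z16}.

\begin{theorem}[Dinh--Sibony]\label{DS}
Let $X$ be a normal projective variety of dimension $n \ge 2$, and let $\Z^r \cong G \le \Aut(X)$
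have positive entropy. Then $r \le n-1$. If $r = n-1$, there are nef classes
$L_1, \dots, L_n \in N^1(X)$ and characters $\chi_i : G \to \R_{>0}$ such that
$$g^*L_i = \chi_i(g) L_i \quad (g \in G), \qquad L_1 \cdots L_n > 0,$$
and $(\log \chi_1, \dots, \log \chi_{n-1})$ maps $G$ onto a lattice of full rank in $\R^{n-1}$.
\end{theorem}

We say that $(X,G)$ has \emph{maximal rank} if it is as in Theorem \ref{DS} with $r = n-1$.
A subvariety is \emph{$G$-periodic} if some subgroup of finite index in $G$ maps it to itself.
It is \emph{virtually fixed} if some subgroup of finite index fixes each of its points.
For klt singularities see \cite{KM}; quotient singularities are klt by
\cite[Proposition 5.20]{KM}.

Here is Zhang's theorem, in the stronger form that our proof gives.

\begin{theorem}\label{main}
Let $(X,G)$ have maximal rank, with $n = \dim X$.
\begin{itemize}
\item[(1)]
Let $\tau : A \to X$ be a finite surjective $G$-equivariant morphism from an abelian variety.
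Then $X$ has no $G$-periodic proper subvariety of positive dimension, $\tau$ is \'etale away from
finitely many points, $X$ has quotient singularities, and $K_X \sim_{\Q} 0$.
\item[(2)]
Assume that $n \ge 3$, that $X$ is klt, and that no $G$-periodic curve on $X$ is rational or
virtually fixed. Then $X \cong A/F$, where $A$ is an abelian variety and $F$ is a finite group
acting freely away from finitely many points. Moreover, the action of a subgroup of finite index
in $G$ lifts to $A$.
\end{itemize}
\end{theorem}

The main step is the next result, in which $X$ is only assumed to be normal.

\begin{theorem}\label{curve}
Let $(X,G)$ have maximal rank. Every $G$-periodic proper subvariety of positive dimension
contains a $G$-periodic curve which is rational or virtually fixed.
\end{theorem}

\begin{corollary}\label{cor}
Let $(X,G)$ have maximal rank, with $X$ klt of dimension at least $3$.
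Then $X$ is a quotient $A/F$ as in Theorem $\ref{main}(2)$ if and only if all its $G$-periodic
proper subvarieties are points.
\end{corollary}

\begin{remark}
(1) Theorems \ref{DS} and \ref{main} contain both main results of \cite{Z13}.
Part (1) is \cite[Theorem 1.2(1)]{Z13}.
In \cite[Theorem 1.2(2)]{Z13}, $X$ is a klt threefold or has quotient singularities, and one
excludes the periodic subvarieties of positive dimension that are virtually fixed, have Kodaira
dimension $-\infty$, or are irregular \'etale quotients of abelian varieties.
This implies our hypothesis. So do conditions (1) and (3) of \cite[Theorem 2.2]{Z13}.
The other three conditions of that theorem (minimality of the pair, a uniruledness conjecture,
and the existence of certain good minimal models) can therefore be dropped.
Corollary \ref{cor} contains \cite[Corollary 1.3]{Z13}.

(2) The closest later works are \cite{Z16} and \cite{HTZ}.
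Zhang \cite[Theorem 2.4]{Z16} treats, among others, klt varieties with no periodic proper
subvariety of positive dimension, so Corollary \ref{cor} is known.
Hu, Tan and Zhang \cite[Theorem 1.2(2)]{HTZ} show, for $\Q$-factorial klt $X$, that each maximal
periodic proper subvariety of positive dimension is uniruled or virtually fixed.
Together these give a second route to \cite[Theorem 1.2(2)]{Z13} for $\Q$-factorial $X$.
Both papers are built on an equivariant minimal model program \cite[Proposition 3.11]{Z16}.
\end{remark}

We keep Zhang's plan: prove that $H = \sum L_i$ is ample, deduce the vanishing of two Chern
classes, and apply the numerical characterization of torus quotients.
As he does, we quote that characterization and Theorem \ref{DS}.
What changes is the work between them.
In \cite[Lemmas 2.8--2.11]{Z13} the ampleness of $H$ is obtained from the cone and base point
free theorems, a theorem of Hacon and McKernan, the Fujiki--Lieberman theory of automorphism groups,
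Iitaka and rationally connected fibrations, and a splitting theorem for varieties with trivial
canonical class. Our proof of ampleness uses none of these.

Instead, a norm estimate shows that $H$ is numerically trivial on every periodic proper subvariety
$Y$ (Lemma \ref{vanish}). By Kodaira's lemma, a divisor over $Y$ then has big conormal bundle, so
$G$ acts on it, birationally, by linear maps (Lemma \ref{linear}).
The orbits of the Zariski closure of $G$ give Theorem \ref{curve}.
The triviality of $H$ on $Y$ was derived from the minimal model program in
\cite[Lemma 2.9]{Z13} and \cite[Proposition 3.11]{Z16}.
A precursor of Lemma \ref{linear} is \cite[Theorem 1.3(7)]{HTZ}, where a non-uniruled periodic
divisor acquires an ample conormal bundle at the end of that program.
The norm estimate also lets us trade $H$ for a Cartier divisor.
Thus the last step needs neither a Hodge index theorem for real polarizations nor a separate appeal
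to Miyaoka's inequality.

\section{Proof of Theorem \ref{main}}

Throughout, $(X,G)$ has maximal rank, $L_i$ and $\chi_i$ are as in Theorem \ref{DS}, and
$$H := L_1 + \dots + L_n, \qquad \mu(g) := \max_j \chi_j(g).$$
The class $H$ is nef, and it is big because $H^n \ge L_1 \cdots L_n > 0$. Clearly
\begin{equation}\label{nef}
\mu(g) H - g^*H \ \text{ is nef for all } g \in G.
\end{equation}
The invariance of $L_1 \cdots L_n$ gives $\chi_1 \cdots \chi_n = 1$.
So $(\log \chi_1, \dots, \log \chi_n)$ maps $G$ onto a full lattice in the hyperplane
$\sum x_j = 0$ of $\R^n$.
To \emph{shrink} $G$ is to replace it by a subgroup of finite index.
This affects neither the facts above nor the set of periodic subvarieties.
Note that the components of a $G$-stable closed set are $G$-periodic.

We use projective equivariant resolutions \cite[3.4.1 and Theorem 3.36]{Ko} and the basic
properties of big classes \cite[\S 2.2]{La}: they form the interior of the pseudo-effective cone,
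and they are the sums of an ample and an effective class (Kodaira's lemma).
We also use the classical Hodge index theorem (see e.g.\ \cite[Lemma 3.2]{Z16}):
if $P$ is an ample Cartier divisor and $D \cdot P^{n-1} = D^2 \cdot P^{n-2} = 0$, then
$D \equiv 0$. In particular the pseudo-effective cone contains no line, since a class $D$ with
$\pm D$ pseudo-effective is orthogonal to all products of $n-1$ ample classes, hence of $n-1$
arbitrary classes.

We quote the characterization of torus quotients in the form of \cite[Theorem 1.17]{GKP}.
For the singularities allowed in \cite{Z13}, it goes back to Yau's theorem for orbifolds and to
\cite{SW}, and it is the criterion applied in \cite[2.15]{Z13}.

\begin{theorem}\label{torus}
Let $V$ be a klt projective variety of dimension $n$, smooth in codimension two, with
$K_V \equiv 0$. Suppose that $c_2(\widetilde V) \cdot (\sigma^*P)^{n-2} = 0$ for a resolution
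$\sigma : \widetilde V \to V$ and an ample Cartier divisor $P$ on $V$.
Then there is a finite surjective Galois morphism from an abelian variety to $V$ which is \'etale in
codimension two.
\end{theorem}

Two lemmas prepare the proof of Theorem \ref{curve}.

\begin{lemma}\label{vanish}
\begin{itemize}
\item[(1)]
Let $\Phi$ be a $G$-invariant $k$-linear form on $N^1(X)$, where $1 \le k \le n-1$.
Then $\Phi(H, D_2, \dots, D_k) = 0$ for all $D_2, \dots, D_k \in N^1(X)$.
\item[(2)]
$H|_Y \equiv 0$ for every $G$-periodic proper subvariety $Y \subset X$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) As $H$ is big, the formula
$$\|D\| := \min \{ t \ge 0 \, ; \, tH + D \text{ and } tH - D \text{ are pseudo-effective} \}$$
defines a norm on $N^1(X)$. By \eqref{nef}, $\|g^*D\| \le \mu(g) \|D\|$.

Fix $i$. In the hyperplane $\sum x_j = 0$, the inequality $x_i + (k-1) \max_j x_j < 0$ defines an
open cone. This cone is not empty: take $x_i = 1-n$ and $x_j = 1$ for $j \ne i$.
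So it meets our lattice, which means that $\lambda := \chi_i(g) \mu(g)^{k-1} < 1$ for some
$g \in G$. Invariance under $g^s$ gives
$$|\Phi(L_i, D_2, \dots, D_k)|
= \chi_i(g)^s \, |\Phi(L_i, (g^s)^*D_2, \dots, (g^s)^*D_k)| \le c \lambda^s$$
with $c$ independent of $s \ge 1$. Let $s \to \infty$ and sum over $i$.

(2) Let $k = \dim Y \ge 1$, and shrink $G$ so that $Y$ is stable.
Applying (1) to the form $D_1 \cdots D_k \cdot Y$, we get $H \cdot P^{k-1} \cdot Y = 0$ for an ample
Cartier divisor $P$. Any curve $C \subset Y$ is a component of a proper intersection of $Y$ with
$k-1$ members of $|mP|$, for $m$ large. Since $H$ is nef, $H \cdot C = 0$.
\end{proof}

\begin{lemma}\label{linear}
Let $Y \subset X$ be a $G$-periodic proper subvariety.
After shrinking $G$, there are a homomorphism $G \to \PGL_{N+1}(\C)$, a $G$-stable subvariety
$Z \subset \PP^N$ and a dominant $G$-equivariant rational map $f : Z \dashrightarrow Y$.
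\end{lemma}

\begin{proof}
Shrink $G$ so that $Y$ is stable. Let $\pi : X' \to X$ be the blowup of $Y$ followed by an
equivariant resolution. Then $\pi^{-1}(Y)$ is a divisor, and one of its components $S$ maps onto
$Y$. Shrink $G$ so that $S$ is stable too. Since $\pi^*H$ is big, we can write
$$\pi^*H \equiv P + E + tS,$$
where $P$ is ample, $t \ge 0$, and $E$ is an effective $\R$-divisor whose support does not contain
$S$. By Lemma \ref{vanish}(2), the left side is numerically trivial on $S$. Hence
$$-tS|_S \equiv P|_S + E|_S$$
is big. As $\dim S \ge 1$, this forces $t > 0$. So the conormal bundle $M = \OO_{X'}(-S)|_S$ is big.

The group $G$ acts on $M$, and hence linearly on $H^0(S, M^{\otimes m})$.
For suitable $m$, these sections define an equivariant birational map from $S$ onto a subvariety
$Z \subset \PP^N$. Let $f$ be its inverse followed by $\pi$.
\end{proof}

The last step, which linearizes an action by means of a big line bundle, is standard;
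compare \cite[Lemma 2.3]{Br}.

\begin{setup}
{\bf Proof of Theorem \ref{curve}}
\end{setup}

Inside the given subvariety choose a $G$-periodic subvariety $Y$ of least positive dimension.
Take $f : Z \dashrightarrow Y$ from Lemma \ref{linear}.
Let $\Gamma$ be the Zariski closure of the image of $G$ in $\PGL_{N+1}(\C)$.
It is a commutative linear algebraic group, and we shrink $G$ to make it connected.
In any variety on which $\Gamma$ acts, a $G$-stable closed subset is $\Gamma$-stable.
This applies to $Z$ and to the indeterminacy locus of $f$.
So $\Gamma$ acts on the domain of definition $U$ of $f$, and each $u \in U$ gives a $G$-equivariant
morphism
$$\varphi_u : \Gamma \to Y, \qquad \gamma \mapsto f(\gamma u).$$
If every $\varphi_u$ is constant, then $G$ fixes each point of the dense set $f(U)$, hence of $Y$.
Any curve in $Y$ is then as required.

Otherwise choose a non-constant $\varphi = \varphi_u$.
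The closure of its image is $G$-stable, so it equals $Y$ by minimality.
The closed subset $\{(a,b) \, ; \, \varphi(a) = \varphi(b)\}$ of $\Gamma \times \Gamma$ is stable
under the diagonal action of $G$, hence of $\Gamma$.
Thus the fibres of $\varphi$ are the cosets of a closed subgroup $\Gamma_0$.
We obtain an injective dominant morphism to $Y$ from the connected affine group
$T = \Gamma/\Gamma_0$. It is birational, so by Zariski's main theorem it identifies $T$ with a
$G$-stable open subset of the normalization $Y^{\nu}$.

The complement $Y^{\nu} \setminus T$ is finite, again by minimality.
If $\dim Y \ge 2$, every regular function on $T$ would extend to the normal projective variety
$Y^{\nu}$ and be constant, which is impossible as $T$ is affine.
So $\dim Y = 1$, the group $T$ is $\C$ or $\C^*$, and $Y$ is a rational curve. \qed

\medskip

The next two lemmas are known. The first is part of \cite[Lemma 2.6]{Z13}; we prove it without the
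Nakai--Moishezon criterion for real divisors.
The second is the lifting argument of \cite[\S 3]{Be} and \cite[Lemma 2.4 and 2.15]{Z13}.

\begin{lemma}\label{ample}
If every $G$-stable proper closed subset of $X$ is finite, then $H$ is ample.
\end{lemma}

\begin{proof}
Let $B$ be the intersection of the sets $\Supp E$ over all decompositions $H \equiv P + E$, where
$P$ is an ample class and $E$ is a non-negative combination of effective Cartier divisors.
Each such decomposition and each $g \in G$ give another one, namely
$$H \equiv \mu(g)^{-1} \big( g^*P + (\mu(g) H - g^*H) \big) + \mu(g)^{-1} g^*E,$$
by \eqref{nef}. So the proper closed set $B$ is $G$-stable, hence finite.

Choose finitely many decompositions $H \equiv P_j + E_j$ with $B = \bigcap_j \Supp E_j$, and an
ample class $P$ so small that every $P_j - P$ is ample.
For any curve $C$ there is a $j$ with $C \not\subset \Supp E_j$, and then
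$H \cdot C \ge P_j \cdot C \ge P \cdot C$. Thus $H - P$ is nef and $H$ is ample.
\end{proof}

\begin{lemma}\label{lift}
Suppose that $\Sing X$ is finite and that $X = A/F$, where $F$ is a finite group of automorphisms of
an abelian variety $A$ and $A \to X$ is \'etale in codimension one.
Then $A$ and $F$ can be chosen so that $F$ acts freely away from finitely many points and the action
of a subgroup of finite index in $G$ lifts to $A$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the group of affine maps of the universal cover $\C^n$ of $A$ which lift elements of
$F$, so that $X = \C^n/\Pi$. Let $\Lambda$ be the lattice of all translations in $\Pi$.
Replace $A$ by $\C^n/\Lambda$ and $F$ by $\Pi/\Lambda$.
By purity of the branch locus, $\Pi$ acts freely on the preimage $\Omega \subset \C^n$ of
$X_{\reg}$. This gives the assertion on $F$.

The complement of $\Omega$ is discrete, so $\Omega$ is the universal cover of $X_{\reg}$.
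Each $g \in G$ therefore lifts to an automorphism of $\Omega$ normalizing $\Pi$, and this extends to
an automorphism of $\C^n$ by Hartogs' theorem.
It normalizes $\Lambda$, because $\Lambda$ consists exactly of the elements of $\Pi$ whose
centralizer has finite index. So $g$ lifts to $A$.

The lifts of all elements of $G$ form a group $\widetilde G$ with $\widetilde G/F = G$.
Let $h_1, \dots, h_{n-1}$ lift a basis $g_1, \dots, g_{n-1}$ of $G$.
The conjugates of $h_j$ lie in the finite set $h_jF$, so its centralizer has finite index in
$\widetilde G$. Hence the $h_i^s$ commute with each other for some $s \ge 1$, and
$g_i^s \mapsto h_i^s$ lifts the action of $\langle g_1^s, \dots, g_{n-1}^s \rangle$.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{main}(2)}
\end{setup}

By Theorem \ref{curve}, every $G$-stable proper closed subset of $X$ is finite.
So $H$ is ample by Lemma \ref{ample}, and $\Sing X$ is finite.
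In particular $X$ is smooth in codimension two.

Let $\sigma : \widetilde X \to X$ be an equivariant resolution.
Consider the three $G$-invariant multilinear forms
$$K_X \cdot D_1 \cdots D_{n-1}, \qquad K_X^2 \cdot D_1 \cdots D_{n-2}, \qquad
c_2(\widetilde X) \cdot \sigma^*D_1 \cdots \sigma^*D_{n-2}.$$
Since $n \ge 3$, each has between $1$ and $n-1$ arguments.
Let $W \subset N^1(X)$ be the subspace of those $D_1$ for which all three vanish, whatever the other
arguments are. It is defined over $\Q$, and it contains $H$ by Lemma \ref{vanish}(1).
The ample cone is open, so $W$ contains the class of an ample Cartier divisor $P$. Thus
$$K_X \cdot P^{n-1} = K_X^2 \cdot P^{n-2} = c_2(\widetilde X) \cdot (\sigma^*P)^{n-2} = 0.$$
The Hodge index theorem gives $K_X \equiv 0$.
Now Theorem \ref{torus} and Lemma \ref{lift} complete the proof. \qed

\begin{setup}
{\bf Proof of Theorem \ref{main}(1)}
\end{setup}

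Effective divisors on an abelian variety are nef, so the big class $\tau^*H$ is ample.
Hence $H$ has positive degree on every curve of $X$.
By Lemma \ref{vanish}(2), $X$ has no $G$-periodic proper subvariety of positive dimension.

The locus where $\tau$ is not \'etale maps onto a $G$-stable proper closed subset of $X$, so it is
finite. As $n \ge 2$, we get $(\deg \tau) K_X \sim \tau_* K_A \sim 0$.
Finally, let $A' \to A \to X$ be the Galois closure of $\tau$.
The map $A' \to A$ is \'etale away from finitely many points, hence \'etale by purity.
So $A'$ is smooth, and its quotient $X$ has quotient singularities. \qed

\begin{setup}
{\bf Proof of Corollary \ref{cor}}
\end{setup}

If all $G$-periodic proper subvarieties are points, Theorem \ref{main}(2) applies.
If $X = A/F$ as stated, we use Lemma \ref{lift} and then apply Theorem \ref{main}(1) to the subgroup
that lifts. \qed

\end{document}
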